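\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand\BZ{\mathbf Z}
\newcommand\BQ{\mathbf Q}
\newcommand\BC{\mathbf C}
\newcommand\BF{\mathbf F}
\newcommand\BA{\mathbf A}
\newcommand\BW{\mathbf W}
\newcommand\Bk{\mathbf k}
\newcommand\Br{\mathbf r}
\newcommand\Bg{\mathbf g}
\newcommand\Bb{\boldsymbol\beta}
\newcommand\SE{\mathscr E}
\newcommand\SF{\mathscr F}
\newcommand\SN{\mathscr N}
\newcommand\SR{\mathscr R}
\newcommand\ST{\mathscr T}
\newcommand\SZ{\mathscr Z}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\ve{\varepsilon}
\newcommand\iv{^{-1}}
\newcommand\tp{{}^t\!}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\dtop{\partial^{\mathrm{top}}}
\DeclareMathOperator\Pf{Pf}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Alt{Alt}
\DeclareMathOperator\vol{vol}
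\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newcommand\rem[1]{\par\medskip\noindent\textbf{Remark #1}\ }
\newenvironment{stmt}[1]
 {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\begin{document}
\title[Simultaneous conjugation]{Simultaneous conjugation in orthogonal
and spin groups in characteristic 2 and over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split orthogonal, special orthogonal or spin group, acting
on $G^m$ by simultaneous conjugation. For the first two families,
generators of the ring of invariants are known over fields of
characteristic $\ne 2$. We determine generators for all three families
over every commutative ring, in particular in characteristic 2 and over
$\BZ$. They are obtained from square roots of explicit determinants.
In characteristic 2 the proof passes from $SO_{2n+1}$ to $Sp_{2n}$, as
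in the work of Dong, Shoji and Yang on symmetric spaces. As an
application we show that for $SO_N$, $N \ge 5$, in characteristic 2,
invariants depending on a bounded number of words do not suffice.
\end{abstract}
\maketitle

\begin{center}{\sc 0. Introduction}\end{center}

\para{0.1.}
Let $G$ be a split reductive group scheme over $\BZ$, possibly
disconnected, and $A$ a commutative ring. The ring $A[G^m]^G$ of
invariants under simultaneous conjugation is the coordinate ring of the
$G$-character variety of a free group. The rings $\BZ[G^m]^G$ also
underlie V.~Lafforgue's notion of a $G$-valued pseudocharacter
[La, \S11], and to make that notion explicit one needs their generators.

For a matrix $g$ write $\det(1+Tg) = \sum_t\sigma_t(g)T^t$. Procesi [P]
showed that in characteristic 0 the invariants of $GL_N$, $Sp_N$ and
$O_N$ are generated by the $\sigma_1(w)$, where $w$ runs over the words
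in $g_1^{\pm1},\dots,g_m^{\pm1}$. For $SO_{2n}$ one adds polarized
Pfaffians ([ATZ], see also [Si]). Donkin [D1] proved that the
$\sigma_t(w)$ generate for $GL_N$ over $\BZ$. His method was extended to
symplectic and orthogonal groups by Zubkov [Z], and to special
orthogonal groups by Lopatin [Lo]. For $O_N$ and $SO_N$ these results
assume that the characteristic is not 2. As far as we know, for general
$N$ the problem has remained open in characteristic 2, and hence over
$\BZ$. Nor do we know a comparable list of generators for $Spin_N$.

\para{0.2.}
The classical answer is false in characteristic 2. For $G = SO_3$ and
$m = 2$, let $x,y,z$ be the traces of $\wt g_1,\wt g_2,\wt g_1\wt g_2$,
where $\wt g_i \in SL_2$ lifts $g_i$. Then $xyz$ is an invariant on
$G^2$, whereas each $\sigma_t(w)$ is a polynomial in $x^2,y^2,z^2$
modulo 2. The classical proof fails as well, because restriction from
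$GL_N$ to $SO_N$ no longer preserves good filtrations. The closest
earlier work in this characteristic is that of Domokos and Frenkel
[DF1], [DF2] on tuples of vectors. They constructed indecomposable
invariants of arbitrarily large degree, dividing Pfaffians by powers
of 2.

\para{0.3.}
In this paper we solve the problem for $O_N$, $SO_N$ and $Spin_N$ over
an arbitrary ring. Put $n = [N/2]$. Let $\Bg$ be the block diagonal
matrix in which $g_i$ is repeated $r_i$ times, and let $C$ be a generic
scalar matrix such that $C+\tp C$ commutes with $\Bg$. Apart from a
factor depending only on $C$,
\begin{equation*}
\tag{0.3.1}
\det(C + \tp C\,\Bg)
\end{equation*}
is the square of a polynomial $\Phi(C)$. For a certain constant matrix
$E$, the polynomial $\Theta(C) = 2^n\Phi(C+\frac12E)$ is integral. We
show in Theorem 1.4 that the coefficients of all the $\Phi$ and $\Theta$
span the invariants of $SO_{2n+1}$, $O_{2n}$ and $Spin_{2n+1}$. For
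$SO_{2n}$ and $Spin_{2n}$ the same holds after splitting $\Theta$ into
two halves $\Theta^{\pm}$. Except for the spin groups, the coefficients
of $\Phi$ are polynomials in the $\sigma_t(w)$. Thus the classical
generators have to be supplemented by one explicit family.

Each $\sigma_t(w)$ is a function of a single word, while $\Theta$
involves all the $g_i$ at once. In Theorem 6.2 we show that this cannot
be avoided: for $SO_N$, $N \ge 5$, in characteristic 2, the invariants
of $s$ words fail to generate as soon as $m \ge 2s+5$.

\para{0.4.}
The idea of the proof comes from Dong, Shoji and Yang [DSY]. In
characteristic 2 they identify the orthogonal group of a space $V'$ of
dimension $2n+1$ with the symplectic group of a space $V$ of dimension
$2n$. They then treat the symmetric space of $V'$ as a symplectic object
with one additional vector ([DSY, 1.11, 1.14]). We use this reduction in
invariant theory. We filter functions by their degree in the additional
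coordinates, so that only $Sp(V)$ acts on the graded ring, and there
good filtrations are available. The infinitesimal kernel of
$SO(V') \to Sp(V)$ forces the leading term of an invariant to be a cycle
in a Buchsbaum--Rim complex. We prove that every invariant cycle is the
leading term of a trace on the spin module. The group $O(V)$ is reduced
to $SO(V')$ by adjoining one more vector.

\para{0.5.}
Several other ideas are borrowed. The filtration by the additional
coordinates occurs in [DF1], for invariants in which these coordinates
have even exponents. We linearize the group by Wall's parametrization of
isometries [W]. Good filtrations are used in the manner of Donkin [D1].
Proposition 3.5 is a variant, with covariants, of the descriptions of
quiver semi-invariants by determinants and Pfaffians in [DZ], [LZ].

We do not determine the relations or a minimal set of generators. Also,
our results concern tuples of elements of $G$; tuples of arbitrary
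matrices in characteristic 2 are not treated.

\par\bigskip\noindent
{\bf Some notations:}
Invariants are those of group schemes. $\Bk$ is an algebraically closed
field. $S^i,\La^i,D^i$ denote symmetric, exterior and divided powers.
For a free module with an ordered basis, $\vol$ is the exterior product
of the basis. A bilinear form is identified with its matrix.

\par\bigskip\noindent
{\bf Contents}
\par\medskip\noindent
0. \ Introduction \\
1. \ Square roots of determinants \\
2. \ Wall data \\
3. \ Covariants of bilinear forms \\
4. \ Invariants of Wall data \\
5. \ Determination of the invariants of $G^m$ \\
6. \ The number of words

\section{Square roots of determinants}

\para{1.1.}
Let $V$ be the free $\BZ$-module with basis
$e_1,\dots,e_n,f_1,\dots,f_n$, and put $V' = V\oplus\BZ e_0$. We equip
them with the quadratic form
\[
Q\Bigl(ze_0 + \sum(x_ie_i+y_if_i)\Bigr) = z^2 + \sum x_iy_i,
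\]
with polar form $\langle v,v'\rangle = Q(v+v')-Q(v)-Q(v')$. Let $M$ be
$V$ or $V'$, of rank $N \ge 3$, and let $J$ be the matrix of
$\langle\ ,\ \rangle$ on $M$.

We recall some facts on the groups attached to $M$ ([C, Appendix C]).
The groups $SO_N$, $Spin_N$ and the even Clifford group $GSpin_N$ are
smooth over $\BZ$ with geometrically connected fibres. $Spin_N$ is the
kernel of the spinor norm on $GSpin_N$, and
\[
SO_N = Spin_N/\mu_2, \qquad
GSpin_N = (\mathbf G_m\times Spin_N)/\mu_2 .
\]
The group $O_{2n}$ is the disjoint union of $SO_{2n}$ and a coset
$O^-_{2n}$. Finally $O_{2n+1} = SO_{2n+1}\times\mu_2$.

\para{1.2.}
Let $G$ be one of $SO_{2n+1}, O_{2n}, SO_{2n}, Spin_N$. It acts on $G^m$
through the group $K$, where $K = O_{2n}$ if $G = O_{2n}$, and
$K = SO_N$ otherwise. We fix a connected component
$Y = Y_1\times\dots\times Y_m$ of $G^m$. Thus $Y = G^m$ unless
$G = O_{2n}$, and $A[G^m]^G$ is the product of the rings $A[Y]^G$. Put
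$d_i = 2n-1$ if $Y_i = O_{2n}^-$, and $d_i = 2n$ otherwise.

A sequence $\Br = (r_1,\dots,r_m)$ of positive integers is called
\emph{admissible} if all the $r_i$ are even, or if $G = Spin_N$.

\para{1.3.}
Let $\Br$ be admissible, and $r = \sum r_i$. Let $C = (C_{ij})$ be the
$r\times r$ matrix with blocks of size $r_i\times r_j$, where the
entries of the $C_{ij}$ with $i \le j$ are independent variables and
\begin{equation*}
\tag{1.3.1}
C_{ji} = -\tp C_{ij} \qquad (i<j).
\end{equation*}
Let $a_i = (1,0,\dots,0)$, of length $r_i$, and let
$a = (a_1,\dots,a_m)$, a row of length $r$. Let $E$ be the integral
matrix satisfying (1.3.1) with $E_{ij} = \tp a_ia_j$ for $i\le j$. These
matrices act on $M\otimes\BZ^r$ through the second factor. For a point
of $Y$ with images $g_1,\dots,g_m$ in $GL(M)$, put
$\Bg = \bigoplus_i g_i\otimes 1_{r_i}$. We consider the equation
\begin{equation*}
\tag{1.3.2}
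\Phi_{\Br}(C)^2 = \det(C+\tp C\,\Bg)\,
   \prod_i\det(C_{ii}+\tp C_{ii})^{d_i-N},
\end{equation*}
in which the first determinant has size $Nr$ and the others have size
$r_i$. If $K = SO_{2n}$, we also consider
\begin{equation*}
\tag{1.3.3}
\Psi_{\Br}(C)^2 = (-1)^n\det
\begin{pmatrix} 0 & a(1-\Bg)\\ \tp a & C+\tp C\,\Bg\end{pmatrix},
\end{equation*}
a determinant of size $N(r+1)$. Given solutions, put
\begin{equation*}
\tag{1.3.4}
\Theta_{\Br}(C) = 2^n\Phi_{\Br}(C+\tfrac12E), \qquad
\Theta^{\pm}_{\Br}(C) = \tfrac12\bigl(\Theta_{\Br}(C)
      \pm\Psi_{\Br}(C+\tfrac12E)\bigr).
\end{equation*}
The choice of signs in the square roots will not matter. By
\emph{coefficients} we always mean coefficients with respect to the
variables in $C$. Let $\ST\subset\BZ[Y]$ be the subring generated by the
$\sigma_t(w)$, where the words $w$ act on $M$. Our main result is the
following.

\begin{stmt}{Theorem 1.4}
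{\rm(i)} The equations $(1.3.2)$, $(1.3.3)$ have solutions in
$\BZ[Y][C]$. The coefficients of
$\Phi_{\Br},\Theta_{\Br},\Theta_{\Br}^{\pm}$ belong to $\BZ[Y]^G$.

{\rm(ii)} For any commutative ring $A$ we have
$A[Y]^G = A\otimes\BZ[Y]^G$. This $A$-module is spanned by the
coefficients of
\begin{align*}
&\Phi_{\Br},\ \Theta_{\Br}
   &&\text{if } G = SO_{2n+1},\ O_{2n},\ Spin_{2n+1},\\
&\Phi_{\Br},\ \Theta^+_{\Br},\ \Theta^-_{\Br}
   &&\text{if } G = SO_{2n},\ Spin_{2n},
\end{align*}
where $\Br$ runs over the admissible sequences.

{\rm(iii)} If $G \ne Spin_N$, the coefficients of $\Phi_{\Br}$ belong to
$\ST$. Hence the algebra $A[Y]^G$ is generated by the $\sigma_t(w)$ and
the coefficients of the $\Theta_{\Br}$ $($of the $\Theta_{\Br}^{\pm}$ if
$G = SO_{2n})$.
\end{stmt}

Part (i) is proved in Section 2, and (ii), (iii) in Section 5.

\rem{1.5.}
The invariants of $O_{2n+1}$ are those of $SO_{2n+1}$ tensored with
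$A[\mu_2^m]$. Any split semisimple group of type $B_n$ or $D_n$ is a
quotient of $Spin_N$ by a diagonalizable central subgroup $\mu$. Its
invariants are therefore spanned by the components of $\mu^m$-weight
zero of the functions listed for $Spin_N$.

\section{Wall data}

\para{2.1.}
Let $W$ be a free module of rank $d$ over a ring $A$. A \emph{Wall
datum} on $W$ is a pair $(X,\beta)$, where $X : W\to M_A$ is linear and
$\beta$ is a bilinear form on $W$ such that
\begin{equation*}
\tag{2.1.1}
\beta(w,w) = Q(Xw) \qquad (w\in W).
\end{equation*}
Putting $X^* = \tp XJ$, we have $\beta+\tp\beta = X^*X$. Wall data form
an affine space $Z_d$ over $\BZ$, whose coordinates are the entries of
$X$ and the entries of $\beta$ above the diagonal. The group
$O_N\times GL(W)$ acts on it. On the open subscheme $Z_d^0$ where
$\det\beta$ is invertible, put
\begin{equation*}
\tag{2.1.2}
\gamma(X,\beta) = 1 - X\beta\iv X^* .
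\end{equation*}
If $w = \beta\iv X^*v$, then $\langle Xw,v\rangle = \beta(w,w) = Q(Xw)$,
and so $Q(v-Xw) = Q(v)$. Also
$\det\gamma = \det(1-\beta\iv X^*X) = \det(-\beta\iv\,\tp\beta) = (-1)^d$.

Let $G_d = SO_N$ if $d = 2n$, and $G_d = O^-_{2n}$ if $N = 2n$,
$d = 2n-1$. Since $Z_d^0$ is integral and flat over $\BZ$, we obtain a
morphism $\gamma : Z_d^0\to G_d$. It is $O_N$-equivariant and
$GL(W)$-invariant.

\begin{stmt}{Lemma 2.2}
Over any $\Bk$, the map $\gamma : Z_d^0\to G_d$ is dominant. Over $\BC$
it is surjective, and its general fibre is a single $GL(W)$-orbit.
\end{stmt}

\begin{proof}
Let $g\in G_d(\Bk)$, and assume that $W_g = (1-g)M_{\Bk}$ meets the
radical of $\langle\ ,\ \rangle$ trivially. Since $W_g$ is orthogonal to
the fixed vectors of $g$, the formula
\begin{equation*}
\tag{2.2.1}
\beta_g(w,(1-g)v) = \langle w,v\rangle \qquad (w\in W_g,\ v\in M_{\Bk})
\end{equation*}
defines a non-degenerate form on $W_g$. With the inclusion of $W_g$ it
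is a Wall datum, and (2.1.2) gives back $g$.

The rank of $1-g$ is at most $d$. Indeed, if $d<N$ then $\det(1-g)$
vanishes on $G_d(\BC)$, hence on $G_d$. The $g$ for which $1-g$ has rank
$d$ modulo the radical form an open set. It contains a general element
of the diagonal torus; for $O_{2n}^-$ we let this element interchange
$e_n,f_n$ instead of scaling them. By the above, this open set lies in
the image of $\gamma$. Over one of its points, $X$ must be an
isomorphism onto $W_g$, and then $\beta$ corresponds to $\beta_g$. So the
fibre is one orbit.

Over $\BC$, (2.2.1) applies to every $g$, and $d-\dim W_g$ is even by the
formula for $\det\gamma$. Adding a symplectic space on which $X = 0$, we
obtain a point of $Z_d^0$ over $g$.
\end{proof}

\para{2.3.}
Let $\Cl(M)$ be the Clifford algebra, with $v^2 = Q(v)$. It acts on the
exterior algebra $\Sigma = \Sigma^+\oplus\Sigma^-$ on $e_1,\dots,e_n$,
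graded by parity. Here $e_i$ acts by multiplication, $f_i$ by
contraction, and $e_0$ by $\pm1$ on $\Sigma^{\pm}$. Let $\tr$ be the
trace on $\Sigma$. For $M = V$ let $\tr^{\pm}$ be the traces of the two
diagonal blocks. Then $\tr$ is $K$-invariant. The $\tr^{\pm}$ are
$SO_{2n}$-invariant and are interchanged by a reflection. (It suffices
to check this over $\BC$.)

Let $(X,\beta)$ be a Wall datum. For $w\in W$ let $\iota_w$ be the
contraction of $\La W$ with $\beta(\,\cdot\,,w)$. The operators
$w\wedge{}+\iota_w$ make $\La W$ a module over $\Cl(W,Q\circ X)$, freely
generated by 1 ([Bou, \S9]). Hence there is a natural linear map
$\chi:\La W\to\Cl(M_A)$ such that
\begin{equation*}
\tag{2.3.1}
\chi(1) = 1,\qquad \chi(w\wedge y) = Xw\cdot\chi(y)-\chi(\iota_wy).
\end{equation*}

For an alternating form $\Om$ on $W$, we define an operator $e^{\Om}$ on
$\La W$ by
\[
e^{\Om}(w_1\wedge\dots\wedge w_t) =
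\sum_{|I|\text{ even}}\operatorname{sgn}(I,I^c)
  \Pf\bigl(\Om(w_i,w_j)\bigr)_{i,j\in I}\ w_{I^c},
\]
where $I\subset[1,t]$ and $w_{I^c}$ is the ordered exterior product of
the remaining vectors. It is compatible with pull-back of forms, and
$e^{\Om}e^{\Om'} = e^{\Om+\Om'}$. If $A\supset\BQ$, let
$\Alt:\La M_A\to\Cl(M_A)$ be the antisymmetrization. Then we have Wick's
formula
\begin{equation*}
\tag{2.3.2}
\chi = \Alt\circ\La X\circ e^{(\beta-\tp\beta)/2},
\end{equation*}
since the right hand side satisfies (2.3.1). On the even part of
$\La M_A$, the function $\tr\circ\Alt$ is $2^n$ times the component of
degree 0. For $M = V$, the function $(\tr^+-\tr^-)\circ\Alt$ is, up to
sign, the coefficient of $\vol$.

\para{2.4.}
Assume that $d = 2n$. A general complex Wall datum has a basis
$w_1,\dots,w_d$, with the same $\vol$, in which $\beta$ is upper
triangular. Put $v_i = Xw_i$. Then $\chi(\vol) = v_1\cdots v_d$ and
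$\det\beta = \prod Q(v_i)$. Solving $\beta w = X^*v$ by back
substitution shows that $\gamma(X,\beta)$ is the product of the
reflections in $v_1,\dots,v_d$. Thus $\chi(\vol)$ has spinor norm
$\det\beta$ and acts on $M$ as $\gamma(X,\beta)$. By density these
identities hold on $Z_d^0$, and we obtain a lift of $\gamma$,
\[
\wt\gamma = \chi(\vol) : Z_d^0\to GSpin_N .
\]
A change of basis of $W$ multiplies $\wt\gamma$ by its determinant.
Hence Lemma 2.2 holds for $\wt\gamma$, with $SL(W)$ in place of $GL(W)$.

\para{2.5.}
We return to 1.2. Put $W_i = \BZ^{d_i}$ and
\[
\BW = \bigoplus W_i,\quad L = \prod SL(W_i),\quad
\SZ = \prod Z_{d_i},\quad \SZ^0 = \prod Z^0_{d_i}.
\]
Let $\SR = \bigotimes_{i\le j}S(W_i\otimes W_j)$ be the coordinate ring
of the space of block upper triangular forms $\Bb = (\beta_{ij})$ on
$\BW$. To a point $(X_i,\beta_i)_i$ of $\SZ$ we attach the Wall datum
$(X,\Bb)$ on $\BW$ given by
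\begin{equation*}
\tag{2.5.1}
X = (X_1,\dots,X_m),\qquad \beta_{ii} = \beta_i,\qquad
\beta_{ij} = X_i^*X_j\quad(i<j).
\end{equation*}
In this way elements of $\SR$ give $O_N$-invariant functions on $\SZ$.
Using $\chi$ for this datum, we define $\SR$-linear maps
\[
\tau = \tr\circ\chi,\quad \tau^{\pm} = \tr^{\pm}\circ\chi\ :\
\SR\otimes\La\BW\to\BZ[\SZ].
\]
They commute with $\prod GL(W_i)$. The values of $\tau$ are
$K$-invariant, and those of $\tau^{\pm}$ are $SO_{2n}$-invariant. We say
that an element has \emph{weight} $\Br$ if it transforms under
$\prod GL(W_i)$ like $\bigotimes(\La^{d_i}W_i)^{\otimes r_i}$.

Let $\Br$ be admissible and $f\in A[Y]$. If $G\ne Spin_N$, put
\[
f^{(\Br)} = \gamma^*f\cdot\prod(\det\beta_i)^{r_i/2}\ \in A[\SZ^0].
\]
If $G = Spin_N$, assume that $f$ has degree $\Br$ modulo 2 for the
grading given by translation by $\mu_2^m$. Extend $f$ to $GSpin_N^m$,
homogeneously of degree $r_i$ in the $i$-th factor, and let $f^{(\Br)}$
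be its pull-back by $\wt\gamma$. In both cases $f^{(\Br)}$ has weight
$\Br$, and $f\mapsto f^{(\Br)}$ commutes with $K$. Raising $r_i$ by 2
multiplies $f^{(\Br)}$ by $\det\beta_i$, so $f^{(\Br)}\in A[\SZ]$ for
large $\Br$.

\begin{stmt}{Lemma 2.6}
The map $f\mapsto f^{(\Br)}$ is injective for $A = \BZ$ and $A = \Bk$.
Every element of $\BZ[\SZ]$ of weight $\Br$ is equal to $f^{(\Br)}$ for
some $f\in\BZ[Y]$.
\end{stmt}

\begin{proof}
Injectivity follows from dominance. Let $\phi$ have weight $\Br$. If
$G\ne Spin_N$, then $\phi/\prod(\det\beta_i)^{r_i/2}$ is constant on the
general fibres of $\gamma$ over $\BC$, so it is the pull-back of a
rational function $f$. As $\gamma$ is surjective and $Y_{\BC}$ is
smooth, $f$ has no polar divisor and is regular. If $G = Spin_N$, we
argue in the same way with $\phi$ and $\wt\gamma$. Thus
$\phi = f^{(\Br)}$ with $f\in\BC[Y]$, and $f\in\BQ[Y]$ by linear
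algebra. Since $f\mapsto f^{(\Br)}$ is injective modulo every prime, $f$
has no denominator.
\end{proof}

\para{2.7.}
Put $\wh W = \bigoplus W_i\otimes\BZ^{r_i}$, which has even rank. Let
$b_C$ be the block upper triangular form on $\wh W$ with blocks
$\beta_{ij}\otimes C_{ij}$, and let
$\wh a = \bigoplus 1\otimes a_i:\wh W\to\BW$. We define
\begin{equation*}
\tag{2.7.1}
\Om_C = b_C-\tp b_C,\qquad
y_C = (\La\wh a)\,e^{\Om_C}(\vol)\ \in\SR[C]\otimes\La\BW .
\end{equation*}
The coefficients of $y_C$ have weight $\Br$. The component of $y_C$ in
$\La^0\BW$ is $\Pf\Om_C$.

\begin{stmt}{Proposition 2.8}
Theorem 1.4 {\rm(i)} holds. With a suitable choice of signs,
\begin{equation*}
\tag{2.8.1}
\Phi_{\Br}^{(\Br)} = \Pf\Om_C,\qquad
\Theta_{\Br}^{(\Br)} = \tau(y_C),\qquad
(\Theta^{\pm}_{\Br})^{(\Br)} = \tau^{\pm}(y_C).
\end{equation*}
\end{stmt}

\begin{proof}
We compute over the fraction field of $\BZ[\SZ][C]$. Put
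\[
\wh X = \bigoplus X_i\otimes1_{r_i},\quad
\wh\beta = \bigoplus\beta_i\otimes1_{r_i},\quad
T = \bigoplus\beta_i\iv X_i^*\otimes1_{r_i}.
\]
Then $\wh XT = 1-\Bg$, where $g_i = \gamma(X_i,\beta_i)$. The block
diagonal matrix $B = C+\tp C$ commutes with these three maps. Comparing
blocks, and using $\beta_i+\tp\beta_i = X_i^*X_i$ and (1.3.1), we find
\[
\Om_C = \wh\beta\,(B-T\,\tp C\,\wh X).
\]
Now $\det(1-TB\iv\,\tp C\wh X) = \det(1-B\iv\,\tp C\wh XT)$, and
$B-\tp C(1-\Bg) = C+\tp C\Bg$. Therefore $\det\Om_C$ is equal to
$\det\wh\beta$ times the right hand side of (1.3.2). As
$\det\wh\beta = \prod(\det\beta_i)^{r_i}$, Lemma 2.6 applied to
$\Pf\Om_C$ gives a solution $\Phi_{\Br}$.

Assume that $K = SO_{2n}$, and put
\[
\Pi_C = \Pf\begin{pmatrix}0&a\wh X\\-\tp(a\wh X)&\Om_C\end{pmatrix}.
\]
Multiply the first block column of this matrix by $-J$, of determinant
$(-1)^n$, and the second block row by $\wh\beta\iv$. Then conjugate by
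$1\oplus T$, which is invertible since $d_i = N$. The result is the
matrix in (1.3.3). Hence $\Pi_C = \Psi_{\Br}^{(\Br)}$ for a solution
$\Psi_{\Br}$.

The pull-back of $\Bb-\tp\Bb$ by $\wh a$ is $\Om_E$, and
$X\wh a = a\wh X$. So (2.3.2) gives
\[
\chi(y_C) = \Alt\bigl(\La(a\wh X)\,e^{\Om_{C+E/2}}(\vol)\bigr).
\]
By 2.3 we obtain $\tau(y_C) = 2^n\Pf\Om_{C+E/2}$. By 2.3 and the
expansion of $\Pi_C$ along its first $N$ rows, we obtain
$(\tau^+-\tau^-)(y_C) = \pm\Pi_{C+E/2}$. This proves (2.8.1). Its right
hand sides are integral and $K$-invariant, and (i) follows from
Lemma 2.6.
\end{proof}

\section{Covariants of bilinear forms}

\para{3.1.}
In Sections 3 and 4 we extend scalars to a field $\Bk$ of characteristic
$p>0$, without changing the notation. A module for a connected reductive
group is called \emph{good} if it has a good filtration, that is, a
filtration by dual Weyl modules $\nabla(\lambda)$. Our modules are
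graded with finite dimensional pieces. We use the following facts.

\par\medskip\noindent
(3.1.1) \ Good modules have no higher cohomology. Goodness is preserved
by extensions, by tensor products, and by restriction to Levi subgroups
and their derived groups. The multiplicity of $\nabla(\lambda)$ in a
good module is the dimension of its space of highest weight vectors of
weight $\lambda$, and is determined by its character ([J, II.4]).

\par\medskip\noindent
(3.1.2) \ $S(W\otimes W')$ is good for $GL(W)\times GL(W')$. The modules
$\La W$, $S(S^2W)$ and $S(\La^2W)$ are good for $GL(W)$ ([DP], [Bof]).

\par\medskip\noindent
(3.1.3) \ Goodness is preserved by restriction from $GL_{2n}$ to
$Sp_{2n}$ for any $p$, and from $GL_N$ to $SO_N$ for $p\ne2$
([D2], [Br]).
\par\medskip

A \emph{good surjection} is a surjection of good modules with good
kernel. It is surjective on invariants. A tensor product of good
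surjections is a good surjection. We also have the following criterion.

\par\medskip\noindent
(3.1.4) \ A map of good modules which is surjective on highest weight
vectors is a good surjection.
\par\medskip

Indeed, order the dominant weights totally, refining the dominance
order. Then a good module has a functorial filtration whose $\lambda$-th
quotient is $\nabla(\lambda)$ tensored with its space of highest weight
vectors of weight $\lambda$. Our map is surjective on these quotients,
and (3.1.4) follows.

\begin{stmt}{Lemma 3.2}
The following are good surjections, for $GL(W)\times GL(W')$ in {\rm(i)}
and for $GL(W)$ in the other cases.

{\rm(i)} For $l\ge t$, the map
$\La^t(W\otimes\Bk^l)\otimes\La^t(W'\otimes\Bk^l)\to S^t(W\otimes W')$
given by the $t$-minors of $\beta\otimes1_l$, where $\beta$ is the
generic pairing of $W$ and $W'$.

{\rm(ii)} The natural map $S(W\otimes W)\to S(S^2W)$.

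{\rm(iii)} For a symplectic space $V$, the map
$S(\La^2W)\to\Bk[\Hom(W,V)]^{Sp(V)}$ given by the Gram matrix.

{\rm(iv)} For $p\ne2$, the map
$S(S^2W)\otimes(\Bk\oplus\La^NW)\to\Bk[\Hom(W,M)]^{SO_N}$ given by the
Gram matrix and the determinants.
\end{stmt}

\begin{proof}
By 3.1 all these modules are good, and have the same characters as in
characteristic 0. (The invariants of one factor in a good module for a
product form a good module for the other factor.) In characteristic 0
the targets are multiplicity free, with the following highest weight
vectors (see [H]). In (i) and (ii) they are the monomials in the leading
principal minors. In (iii) they are the monomials in the leading
Pfaffians of the Gram matrix of size $\le\dim V$. In (iv) they are the
monomials in the leading principal minors of the Gram matrix of size
$\le N$, possibly multiplied by the determinant of the first $N$
vectors. All these remain non-zero over $\Bk$, and each is the image of
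a highest weight vector. So (3.1.4) applies.
\end{proof}

\begin{stmt}{Lemma 3.3}
Let $V$ be symplectic, $\Gamma = Sp(V)\times L$, and let $\SE$ be a good
$\Gamma$-module. Then $H^t(\Gamma,D^iV\otimes\SE) = 0$ for
$t\ge\max(i,1)$.
\end{stmt}

\begin{proof}
The case $i = 0$ is (3.1.1). For $i\ge1$ we use the dual Koszul
resolution
\[
0\to D^iV\to D^{i-1}V\otimes\La^1V\to\dots\to D^0V\otimes\La^iV\to0 .
\]
As $\La^sV\otimes\SE$ is good, induction gives
$H^{t-s+1}(\Gamma,D^{i-s}V\otimes\La^sV\otimes\SE) = 0$ for
$1\le s\le i\le t$. The lemma follows.
\end{proof}

The next lemma is a case of skew Howe duality (cf. [AR]).

\begin{stmt}{Lemma 3.4}
Let $\dim W = d$. Then $\La^{dr}(W\otimes F)^{SL(W)}$ is spanned by the
images of $\vol\in\La^{dr}(W\otimes\Bk^r)$ under the linear maps
$\phi:\Bk^r\to F$.
\end{stmt}

\begin{proof}
The non-zero coordinates of this image, as functions of $\phi$, are up
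to sign the products of $d$ maximal minors of $\phi$. So the images span
a space of the same dimension as the degree $d$ part of the Pl\"ucker
algebra. This dimension is independent of the characteristic, by
standard monomial theory. So is the dimension of the space of
invariants, by 3.1. In characteristic 0 the two spaces agree, by the
skew Cauchy formula.
\end{proof}

\begin{stmt}{Proposition 3.5}
The elements of weight $\Br$ in $\SR\otimes\La\BW$ are spanned by the
coefficients of $y_C$. Those in $\SR$ are spanned by the coefficients of
$\Pf\Om_C$.
\end{stmt}

\begin{proof}
Take $l\ge\sum d_ir_i$. For each pair $i\le j$ take two copies
$F'_{ij},F''_{ij}$ of $\Bk^l$, and put
\[
F_i = \Bk\oplus\bigoplus_{j\ge i}F'_{ij}\oplus\bigoplus_{j\le i}F''_{ji},
\qquad \wt W = \bigoplus W_i\otimes F_i .
\]
Let $\wt C_{ij}$ be the pairing of $F_i$ and $F_j$ induced by the
standard pairing of $F'_{ij}$ and $F''_{ij}$. Let $\wt a_i:F_i\to\Bk$ be
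the first projection. As in 2.7, these define a form $\Om_{\wt C}$ on
$\wt W$ and a map $\wt a:\wt W\to\BW$. Consider
\[
\kappa = (\La\wt a)\,e^{\Om_{\wt C}} : \La\wt W\to\SR\otimes\La\BW .
\]
The source is the tensor product of $\La\BW$ and the modules
$\La(W_i\otimes F'_{ij})\otimes\La(W_j\otimes F''_{ij})$. On a
multihomogeneous summand, $\kappa$ vanishes unless the two degrees agree
for each pair $(i,j)$. If they agree, it is up to sign the tensor
product of the identity of $\La\BW$ and the maps in Lemma 3.2 (i). So
$\kappa$ is surjective on elements of weight $\Br$.

By Lemma 3.4, the elements of weight $\Br$ in $\La\wt W$ are spanned by
the images of $\vol\in\La\wh W$ under tuples of maps
$\phi_i:\Bk^{r_i}\to F_i$. A dense set of tuples suffices, so we may
assume that $\wt a_i\phi_i\ne0$. After a change of basis of $\Bk^{r_i}$,
which only rescales $\vol$, we have $\wt a_i\phi_i = a_i$. Then $\kappa$
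sends the image of $\vol$ to the value of $y_C$ at
$C_{ij} = \tp\phi_i\wt C_{ij}\phi_j$. This proves the first assertion.
The second follows by projecting to $\La^0\BW$.
\end{proof}

\section{Invariants of Wall data}

\para{4.1.}
We keep the notation of 2.5, over $\Bk$. In this section we prove the
following theorem.

\begin{stmt}{Theorem 4.2}
If $K = SO_{2n+1}$ or $O_{2n}$, every element of $\Bk[\SZ]^{K\times L}$
has the form $\rho+\tau(y)$, with $\rho\in\SR^L$ and
$y\in(\SR\otimes\La\BW)^L$. If $K = SO_{2n}$, every element has the form
$\rho+\tau^+(y)+\tau^-(y')$, with $\rho\in\SR^L$ and
$y,y'\in(\SR\otimes\La\BW)^L$.
\end{stmt}

\para{4.3.}
First assume that $p\ne2$. Put $\SE = \bigotimes S(\La^2W_i)$.
Separating the skew-symmetric parts of the $\beta_i$, we have
\[
\SR = S(S^2\BW)\otimes\SE,\qquad \Bk[\SZ] = \Bk[\Hom(\BW,M)]\otimes\SE .
\]
By Lemma 3.2 (iv), every $SO_N\times L$-invariant has the form
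$\rho+(\La^NX)(y)$, with $\rho\in\SR^L$ and
$y\in(\SR\otimes\La^N\BW)^L$. If $N$ is odd then $y = 0$, since all the
$d_i$ are even and so $L$-invariants have even degree. If $N$ is even, a
reflection changes the sign of the second term, and this term is
$\pm(\tau^+-\tau^-)(y)$ by (2.3.2). The theorem follows in this case.

\para{4.4.}
In the rest of this section $p = 2$. Then $\Bk e_0$ is the radical of
$V'$, and $V\simeq V'/\Bk e_0$ is symplectic. Put $G' = SO(V')$,
$H = Sp(V)$ and $\Gamma = H\times L$. An element $g\in G'$ acts by
\begin{equation*}
\tag{4.4.1}
ge_0 = e_0,\qquad gv = hv+c(v)e_0\quad(v\in V),
\end{equation*}
where $h\in H$ and $c(v)^2 = Q(hv)+Q(v)$. The homomorphism $g\mapsto h$
is bijective on $\Bk$-points. For $v\in V$, the pair $h = 1$,
$c = \ve\langle v,\cdot\,\rangle$ with $\ve^2 = 0$ gives an element of
the Lie algebra of $G'$, which we denote by $\delta_v$.

Let $\SZ'$ be the space $\SZ$ formed with $M = V'$ and the given $d_i$,
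and put $P = \Bk[\SZ']$. Write
\[
Xw = \ol Xw+z(w)e_0,\qquad \ol Xw\in V .
\]
Let $R\subset P$ be generated by the entries of $\ol X$ and of the
$\beta_i$. It contains the image of $\SR$, and $G'$ acts on it through
$H$. For $w\in W_i$ we have
\[
z(w)^2 = \beta_i(w,w)+Q(\ol Xw).
\]
Hence $R$ is the polynomial ring in the entries of $\ol X$ and the
entries of the $\beta_i$ on and above the diagonal. Moreover $P$ is free
over $R$, on the square-free monomials in the $z(w)$, where $w$ runs over
the basis of $\BW$.

Let $\SF_j$ be the $R$-span of the products of at most $j$ functions
$z(w)$, with $\SF_j = 0$ for $j<0$. By (4.4.1) this filtration is stable
under $G'\times L$, and
\begin{equation*}
\tag{4.4.2}
\SF_j/\SF_{j-1}\simeq R\otimes\La^j\BW,
\end{equation*}
where $G'\times L$ acts through $\Gamma$. The derivation $\delta_v$
kills $R$ and sends $z(w)$ to $\langle v,\ol Xw\rangle$. So the class of
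a $G'$-invariant element of $\SF_j$ is killed by the contraction with
$\ol X$,
\[
\partial : R\otimes\La^j\BW\to R\otimes\La^{j-1}\BW\otimes V .
\]
Let $\dtop:R\otimes\La^{j+2n}\BW\to R\otimes\La^j\BW$ be the contraction
with $\La^{2n}\ol X$. Explicitly,
\[
\dtop(w_1\wedge\dots\wedge w_{j+2n})
   = \sum_{|I| = 2n}\det(\ol Xw_i)_{i\in I}\ w_{I^c}.
\]

\begin{stmt}{Lemma 4.5}
For $w_1,\dots,w_t\in\BW$, the function $\tr(Xw_1\cdots Xw_t)$ lies in
$\SF_{t-2n}$, and its class is $\dtop(w_1\wedge\dots\wedge w_t)$. The
same holds for $\tau(w_1\wedge\dots\wedge w_t)$.
\end{stmt}

\begin{proof}
Since $p = 2$, $e_0$ acts as the identity on $\Sigma$. Among the ordered
monomials in $e_1,f_1,\dots,e_n,f_n$, the full product has trace 1 and
all the others have trace 0. So the trace of a product of fewer than
$2n$ vectors of $V$ vanishes, and for $2n$ vectors it is their
determinant. Expanding $\prod(z(w_i)+\ol Xw_i)$ gives the first
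assertion. By (2.3.1), $\chi(w_1\wedge\dots\wedge w_t)$ differs from
$Xw_1\cdots Xw_t$ by an $R$-linear combination of shorter products. This
gives the second.
\end{proof}

\para{4.6.}
To treat $O_{2n}$ at the same time, we adjoin a vector $u\in V$. Put
$R[u] = R\otimes\Bk[V]$ and $\SR[\ell] = \SR\otimes S(\BW)$, where
$\ell$ stands for a generic linear form on $\BW$. The substitution
$\ell = \langle u,\ol X\,\cdot\,\rangle$ defines a map
$\SR[\ell]\to R[u]$.

For $j\ge1$ let $\SN_j$ be the kernel of $\partial$ on
$R[u]\otimes\La^j\BW$. Let $\SN_0\subset R[u]$ be the ideal generated by
the $2n$-minors of $\ol X$. The main step is the following.

\begin{stmt}{Proposition 4.7}
Let $j\ge0$. Every $\Gamma$-invariant element of $\SN_j$, homogeneous of
degree $e$ in $u$, is equal to $\dtop(y)$ for some
$y\in(\SR[\ell]\otimes\La^{j+2n}\BW)^L$, homogeneous of degree $e$ in
$\ell$. Also $\SR[\ell]^L\to R[u]^{\Gamma}$ is surjective in each degree
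$e$.
\end{stmt}

\begin{proof}
All the maps below preserve the degree in $u$ and $\ell$. First we show

\par\medskip\noindent
(4.7.1) \ $R[u]$ is a good $\Gamma$-module, and
$(\SR[\ell]\otimes\La^t\BW)^L\to(R[u]\otimes\La^t\BW)^{\Gamma}$ is
surjective for every $t \ge 0$.
\par\medskip

Consider the good $\Gamma$-module
\[
\wt R = \Bk[\Hom(\BW\oplus\Bk,V)]\otimes\bigotimes S(W_i\otimes W_i).
\]
The ring $R[u]$ is its quotient by the relations
$\beta_i+\tp\beta_i = \ol X_i^*\ol X_i$. Filter both rings by the degree
in the $\beta_i$. By the description of $R$ in 4.4, the associated graded
map is the tensor product of the identity and the maps
$S(W_i\otimes W_i)\to S(S^2W_i)$. By Lemma 3.2 (ii), $\wt R\to R[u]$ is
a good surjection. Hence a $\Gamma$-invariant of $R[u]\otimes\La^t\BW$
lifts to $(\wt R^H\otimes\La^t\BW)^L$. By Lemma 3.2 (iii) it lifts
further to an $L$-invariant of
\[
S(\La^2(\BW\oplus\Bk))\otimes\bigotimes S(W_i\otimes W_i)\otimes\La^t\BW .
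\]
This is a polynomial in an alternating form on $\BW$, in $\ell$ and in
the $\beta_i$. Substitute $\Bb+\tp\Bb$ for the alternating form. The
result lies in $(\SR[\ell]\otimes\La^t\BW)^L$ and has the same image in
$R[u]\otimes\La^t\BW$. Thus (4.7.1) holds.

The case $t = 0$ is the last assertion of the proposition. It remains to
prove

\par\medskip\noindent
(4.7.2) \ $\dtop:(R[u]\otimes\La^{j+2n}\BW)^{\Gamma}\to\SN_j^{\Gamma}$
is surjective.
\par\medskip

If $\dim\BW<j+2n$, then $\SN_j = 0$. For $j\ge1$ this holds because the
kernel of $\partial$ over the fraction field is $\La^j(\ker\ol X)$.
Assume that $\dim\BW\ge j+2n$. The matrix $\ol X$ is generic, so $\SN_0$
has the maximal grade $\dim\BW-2n+1$. Under this condition the
generalized Koszul complexes of $\ol X$, of Eagon--Northcott and
Buchsbaum--Rim type, are acyclic ([E, Theorem A2.10]). The left part of
the $j$-th complex is a finite exact sequence of $\Gamma$-modules
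\[
\dots\to\SE_2\to\SE_1\to\SE_0\xrightarrow{\ \dtop\ }\SN_j\to0,
\qquad \SE_i = D^iV^*\otimes R[u]\otimes\La^{j+2n+i}\BW .
\]
Since $V^*\simeq V$, Lemma 3.3 and (4.7.1) give $H^i(\Gamma,\SE_i) = 0$
for $i\ge1$. Let $\SE_i'$ be the kernel of the map leaving $\SE_i$. We
obtain injections
\[
H^1(\Gamma,\SE'_0)\hookrightarrow H^2(\Gamma,\SE'_1)\hookrightarrow
H^3(\Gamma,\SE'_2)\hookrightarrow\cdots .
\]
As $\SE_i' = 0$ for large $i$, we have $H^1(\Gamma,\SE_0') = 0$. This
proves (4.7.2).
\end{proof}

\para{4.8.}
Let $\BA$ be the affine space of linear forms $\xi$ on $V'$ with
$\xi(e_0) = 1$, and let $\xi_0\in\BA$ be the form with kernel $V$. We
write $\xi = \xi_0+\langle u,\cdot\,\rangle$ with $u\in V$. Then $G'$
acts on $\BA$ by affine maps, whose linear part is the action of $H$ on
$V$. The $\delta_v$ act as the constant vector fields, so all orbit maps
are smooth and all orbits are open. The stabilizer of $\xi_0$ is $O(V)$.
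Hence
\begin{equation*}
\tag{4.8.1}
\BA\simeq G'/O(V).
\end{equation*}
From now on elements of $\SR[\ell]$ are evaluated on $\SZ'\times\BA$ by
putting $\ell = \xi\circ X$. This gives $G'$-invariant functions.

\begin{stmt}{Proposition 4.9}
Every $f\in\Bk[\SZ'\times\BA]^{G'\times L}$ has the form $\rho+\tau(y)$,
with $\rho\in\SR[\ell]^L$ and $y\in(\SR[\ell]\otimes\La\BW)^L$. If $f$ is
independent of $\xi$, then $\rho$ and $y$ can be chosen independent of
$\ell$.
\end{stmt}

\begin{proof}
Let $e$ be the degree of $f\ne0$ in $u$, and let $f_e\in P\otimes\Bk[V]$
be its leading form. It is invariant under $G'\times L$, where $G'$ acts
on $V$ through $H$. Let $j$ be minimal with
$f_e\in\SF_j\otimes\Bk[V]$, and let
$\ol f\in(R[u]\otimes\La^j\BW)^{\Gamma}$ be the class of $f_e$. We use
induction on $(e,j)$ in the lexicographic order. Note that
$\xi\circ X = z+\langle u,\ol X\,\cdot\,\rangle$ has leading form
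$\langle u,\ol X\,\cdot\,\rangle$.

If $j = 0$, Proposition 4.7 gives $\rho\in\SR[\ell]^L$ of degree $e$ with
leading form $f_e$, and we replace $f$ by $f-\rho$. If $j\ge1$, then
$\ol f\in\SN_j$ by 4.4, since the $\delta_v$ kill $\Bk[V]$. So
$\ol f = \dtop(y)$ with $y$ as in Proposition 4.7. By Lemma 4.5, the
invariant $\tau(y)$ has the same $e$, $j$ and $\ol f$, and we replace $f$
by $f-\tau(y)$. In both cases $f$ becomes zero or $(e,j)$ decreases. If
$e = 0$, then $\ell$ is never used.
\end{proof}

\para{4.10.}
For $K = SO_{2n+1}$, Theorem 4.2 is the last assertion of
Proposition 4.9.

Assume that $K = O(V)$. Then $\SZ$ is the subvariety $z = 0$ of $\SZ'$.
Let $z_i$ be the restriction of $z$ to $W_i$. The map
\[
(X_i,\beta_i)_i\mapsto(\ol X_i,\ \beta_i+z_i\otimes z_i)_i
\]
is a $K\times L$-equivariant retraction $\SZ'\to\SZ$. So an invariant $f$
on $\SZ$ extends to a $K\times L$-invariant on
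$\SZ' = \SZ'\times\{\xi_0\}$. By (4.8.1) it extends further to a
$G'\times L$-invariant on $\SZ'\times\BA$. We apply Proposition 4.9 and
restrict to $\SZ\times\{\xi_0\}$, where $\ell = 0$. This gives the
theorem for $O_{2n}$.

\para{4.11.}
Finally assume that $K = SO(V)$. Let $s$ be the reflection in
$v = e_n+f_n$, so that $\tau = (1+s)\tau^+$. Let $f$ be
$K\times L$-invariant. By 4.10 we can write $(1+s)f = \rho+\tau(y)$.
Replacing $f$ by $f-\tau^+(y)$, we may assume that $(1+s)f = \rho$. Then
$\rho$ vanishes at the fixed points of $s$, that is, at the points of
$\SZ$ with $X(\BW)\subset v^{\perp}$. We claim

\par\medskip\noindent
(4.11.1) \ The image of $\rho$ in $R$ lies in $\SN_0$.
\par\medskip

Take a point of $\SZ'$ where $\ol X$ has rank $<2n$. The polar form of
$Q\circ X$ is alternating, so it has rank $\le2n-2$. Hence $Q\circ X$ is
a sum of $n-1$ products of two linear forms and one square. So
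$Q\circ X = Q\circ X'$ for some $X':\BW\to v^{\perp}\subset V$. Replacing
$X$ by $X'$ gives an $s$-fixed point of $\SZ$ with the same $\Bb$. Thus
$\rho$ vanishes at the given point. The map
$\SZ'\to\operatorname{Spec}R$ is surjective, and the ideal of maximal
minors of a generic matrix is prime. This proves (4.11.1).

By Proposition 4.7 with $j = e = 0$, we have $\rho = \dtop(y')$ in $R$
for some $y'\in(\SR\otimes\La^{2n}\BW)^L$. By Lemma 4.5,
$\rho = \tau(y')$ on $\SZ'$, hence on $\SZ$. Then $f-\tau^+(y')$ is
invariant under $O(V)$, and 4.10 applies to it. Theorem 4.2 is proved.

\section{Determination of the invariants of $G^m$}

\para{5.1.}
We prove Theorem 1.4 (ii). Let $I_{\Br}\subset\BZ[\SZ]$ be the module of
$K$-invariants of weight $\Br$. It is finitely generated and saturated.
Let $I'_{\Br}\subset I_{\Br}$ be spanned by the coefficients of
$\Pf\Om_C$ and of $\tau(y_C)$, or of $\Pf\Om_C$ and $\tau^{\pm}(y_C)$ if
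$K = SO_{2n}$. Taking the component of weight $\Br$ in Theorem 4.2, and
using Proposition 3.5, we obtain

\par\medskip\noindent
(5.1.1) \ For every prime $p$, the image of $I'_{\Br}$ spans the
$K$-invariants of weight $\Br$ in $\ol\BF_p[\SZ]$.
\par\medskip

Since $I_{\Br}\otimes\ol\BF_p$ embeds in this space, we have
$I'_{\Br}+pI_{\Br} = I_{\Br}$ for all $p$. Hence $I'_{\Br} = I_{\Br}$.

Let $A = \BZ$ or $\ol\BF_p$, and $f\in A[Y]^G$. If $G = Spin_N$, we may
assume that $f$ is homogeneous for $\mu_2^m$. For a suitable large $\Br$,
$f^{(\Br)}$ is a $K$-invariant of weight $\Br$ in $A[\SZ]$, so it lies in
the span of $I'_{\Br}$. By (2.8.1) and Lemma 2.6, $f$ lies in the span
of the coefficients listed in the theorem.

It remains to prove the base change. Let
$\delta:\BZ[Y]\to\BZ[G\times Y]$ be the difference of the pull-backs by
the action and by the projection. Then
$A[Y]^G = \ker(A\otimes\delta)$. Suppose that $\delta f = pf'$. By the
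case of $\ol\BF_p$, $f$ is congruent modulo $p$ to some
$f_0\in\BZ[Y]^G$, and then $f' = \delta((f-f_0)/p)$. So the cokernel of
$\delta$ is torsion free, as is its image. Both are flat, and therefore
$\ker\delta$ commutes with any base change. This proves (ii).

\para{5.2.}
We prove Theorem 1.4 (iii). Recall Amitsur's formula [Am]. For square
matrices $A_i$ and variables $t_i$,
\begin{equation*}
\tag{5.2.1}
\det\Bigl(1-\sum t_iA_i\Bigr) =
\prod\det(1-t_{i_1}\cdots t_{i_k}A_{i_1}\cdots A_{i_k}),
\end{equation*}
where the product is over the primitive words $i_1\dots i_k$ up to
rotation. In particular, $\sigma_t$ of an integral combination of words
in the $g_i^{\pm1}$ belongs to $\ST$.

All the $r_i$ are even. Let $C_0$ be the block diagonal matrix with
$2\times2$ blocks $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$.
Then $\Pf\Om_{C_0} = \pm\prod(\det\beta_i)^{r_i/2}$, and so on $\SZ^0$
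\begin{equation*}
\tag{5.2.2}
\gamma^*\Phi_{\Br}(C_0-C)^2 = \det(1-\Om_{C_0}\iv\Om_C).
\end{equation*}
Regard $\wh W$ as a sum of $r$ blocks, each a copy of some $W_i$. We can
write
\[
\Om_{C_0}\iv = \sum_{\nu}(P_{\nu}+\ol P_{\nu}),\qquad
\Om_C = \sum_{\mu}c_{\mu}(U_{\mu}+\ol U_{\mu}).
\]
Here the $c_{\mu}$ are the variables in $C$, and the bar denotes minus
the transpose. Each $P_{\nu}$ has a single non-zero block, equal to some
$\beta_i\iv$. Each $U_{\mu}$ has a single non-zero block, equal to some
$\beta_{ij}$.

By (5.2.1), the determinant (5.2.2) is a product over primitive cyclic
words, in which the letters $P_{\nu},\ol P_{\nu}$ alternate with the
letters $U_{\mu},\ol U_{\mu}$. Reversing a word and exchanging barred and
unbarred letters does not change its factor. This involution has no
fixed point. Indeed, a reflection of the cycle which preserves the two
types of positions fixes some position, and the letter there is changed.
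Hence $\pm\gamma^*\Phi_{\Br}(C_0-C)$ is, as a power series, the product
of one factor from each pair.

So it suffices to show that the $\sigma_t$ of the matrix of each word lie
in $\gamma^*\ST$. This matrix is nilpotent unless the blocks form a closed
path. Put $\theta_i = -\beta_i\iv\,\tp\beta_i = 1-\beta_i\iv X_i^*X_i$,
so that $X_i\theta_i = g_iX_i$. If the path involves no $\beta_{ij}$
with $i<j$, the product of its blocks is $\pm\theta_i^k$ with
$k\in\BZ$, and
\[
\det(1+T\theta_i^k) = (1+T)^{d_i-N}\det(1+Tg_i^k).
\]
Otherwise we split each such $\beta_{ij}$ as $X_i^*X_j$ and rotate the
product, which does not change the $\sigma_t$. It becomes, up to sign, a
product of matrices
\[
X_i\theta_i^k\beta_i\iv X_i^* = g_i^k(1-g_i).
\]
In both cases the $\sigma_t$ lie in $\gamma^*\ST$. Thus the coefficients
of $\Phi_{\Br}(C_0-C)$, and hence those of $\Phi_{\Br}(C)$, lie in $\ST$.
Theorem 1.4 is proved.

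\section{The number of words}

\para{6.1.}
Let $G = SO_N$. For $s\ge1$, let $\ST_s\subset\Bk[G^m]^G$ be the
subalgebra generated by the functions $f(w_1,\dots,w_s)$, where
$f\in\Bk[G^s]^G$ and the $w_i$ are words. If $N$ is odd and
$\operatorname{char}\Bk\ne2$, then $\ST_1$ is already the whole ring, by
Theorem 1.4 and (1.3.4). In characteristic 2 no bound on $s$ is enough.

\begin{stmt}{Theorem 6.2}
Assume that $\operatorname{char}\Bk = 2$, $N\ge5$ and $m\ge2s+5$. Then
$\ST_s\ne\Bk[G^m]^G$.
\end{stmt}

We use the notation of 4.4, and first prove a lemma.

\begin{stmt}{Lemma 6.3}
For $G' = SO_{2n+1}$ in characteristic 2, the coefficients of
$\Theta_{\Br}$ vanish at every tuple of elements of $G'(\Bk)$ fixing
$e_n$.
\end{stmt}

\begin{proof}
By (4.4.1), the stabilizer of $e_n$ in $G'(\Bk)$ maps bijectively onto
its stabilizer in $H$, so it is irreducible. Hence we may assume that
$1-h$ has the maximal rank $2n-1$ for each member $g$ of the tuple. As
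$g$ fixes $e_0$ and $e_n$, the space $W_g$ has dimension $2n-1$, does
not contain $e_0$, and lies in $e_n^{\perp}$. To the datum (2.2.1) we
add the one dimensional datum $(e_0,1)$. We obtain a point of $Z_{2n}^0$
over $g$ whose map $X$ has image in $e_n^{\perp}$. The trace vanishes on
the subalgebra generated by $e_n^{\perp}$, since no monomial there
involves $f_n$. So $\tau(y_C)$ vanishes at the resulting point, and we
apply (2.8.1).
\end{proof}

\para{6.4.}
We prove Theorem 6.2. Setting the other variables equal to 1, we may
assume that $m = l+3$ with $l = 2s+2$. Call the variables
$g_1,\dots,g_l,b,x,y$, and consider the word
\[
w = g_1^2\cdots g_l^2\,(bxb\iv x\iv)(byb\iv y\iv).
\]
Each letter has even total exponent. So the function $\tr(w)$ on
$Spin_{2n+1}^m$ descends to an invariant $\omega$ on $SO_{2n+1}^m$. In the
same way $\tr^+(w)$ is an invariant on $SO_{2n+2}^m$. It restricts to
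$\omega$ under the embedding given by $e_0\mapsto e_{n+1}+f_{n+1}$. It is
therefore enough to prove that $\omega\notin\ST_s$ for $G = SO_{2n+1}$,
$n\ge2$.

Write $V' = V_1'\perp(\Bk e_n+\Bk f_n)$. Let $A$ be the coordinate ring
of $(Z^0_{2n-2})^l$, formed with $M = V_1'$. It has the filtration
$\SF_j$ of 4.4, localized at the $\det\beta_i\in\SF_0$. We specialize
the variables to points of $G(A[\ve])$, $\ve^2 = 0$, as follows. Put
$g_i = \gamma(X_i,\beta_i)$. Let $b$ be a general $\Bk$-point of the
diagonal torus of $SO(V_1')$, and choose $v_0\in V_1'$ such that
$(b-1)v_0 = v := e_1+f_1$. Let $x,y$ be the images of the elements
$1+e_nv_0$ and $1+\ve f_nv_0$ of the spin group. We claim

\par\medskip\noindent
(6.4.1) \ At this point, every element of $\ST_s$ takes its value in the
subring $\SF_0+\ve\SF_{2ns}$ of $A[\ve]$.
\par\medskip

In the notation of (4.4.1), each of our elements has the entries of $h$
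in $\SF_0[\ve]$ and those of $c$ in $\SF_1[\ve]$. These conditions
define a subgroup, so they hold for all words. The squares of the
entries of $c$ are polynomials in $h$. So any $f\in\Bk[G^s]$ can be
written with degree $\le2ns$ in the entries of the $s$ rows $c$, and
$f(w_1,\dots,w_s)\in\SF_{2ns}[\ve]$.

If $f$ is invariant, then by Theorem 1.4 it is the sum of a polynomial
in the $\sigma_t$ of words and a linear combination of coefficients of
the $\Theta_{\Br}$. The first summand depends only on the matrices $h$,
so its value lies in $\SF_0[\ve]$. Modulo $\ve$ all our elements fix
$e_n$, and $A$ is reduced. So the second summand vanishes modulo $\ve$,
by Lemma 6.3. This proves (6.4.1).

Next we compute the value of $\omega$. Put
$\chi_i = \wt\gamma(X_i,\beta_i)$, and let $\tr_1$ be the trace for
$V_1'$. The two commutators are $1+e_nv$ and $1+\ve f_nv$. For
$\eta\in\Cl(V_1')_A$, the elements $\eta$, $\eta e_n$, $\eta f_n$ have
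trace 0, and $\tr(\eta e_nf_n) = \tr_1(\eta)$. Since $v^2 = 1$, we obtain
\begin{equation*}
\tag{6.4.2}
\omega = \ve\,\tr_1(\chi_1^2\cdots\chi_l^2)\big/\prod\det\beta_i .
\end{equation*}
By the Clifford relations, $\chi_i^2$ is an $\SF_0$-linear combination of
ordered products of distinct columns of $X_i$. Let $\lambda_i$ be the
coefficient of the full product. By Lemma 4.5 for $V_1'$,
\[
\lambda_i\det\ol X_i = \tr_1(\chi_i^2) = \tr_1(\chi_i)^2
   = (\det\ol X_i)^2,
\]
so $\lambda_i\ne0$. Put $j = 2(n-1)(l-1)$. By Lemma 4.5 again, the trace
in (6.4.2) has the non-zero class $\prod\lambda_i\cdot\dtop(\vol)$ in
$\SF_j/\SF_{j-1}$. Since $n\ge2$, we have $j = 2(n-1)(2s+1)>2ns$. By
(6.4.1), $\omega\notin\ST_s$. This completes the proof of Theorem 6.2.

\end{document}
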